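# The hybrid second moment of Rankin–Selberg $L$-functions up to the square of the weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomer and Harcos evaluated the second moment of $L(1/2+it,f\otimes g)$, averaged over $t\asymp T$ and over newforms $f$ of weight $k\asymp K$, for $K^{3/4+\varepsilon}\le T\le K^{5/4-\varepsilon}$. We prove their formula, in the same generality, for $K^{\varepsilon}\le T\le K^{2-\varepsilon}$. We also find an explicit secondary term. For $T\asymp K$ it reduces the error from $K^{1+\varepsilon}$ to $K^{\varepsilon}$, against a main term of size $K^{2+o(1)}$. The fourth moment of $L(1/2+it,f)$ is a special case.

## 1. Introduction

Fix an even primitive character $\chi$ modulo $N\ge1$. For even $k$, let $\mathcal B_k$ be the basis of normalized newforms of $S_k(N,\chi)$, and put $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$.

Fix a Hecke eigenform $g$ of level one, with real eigenvalues $\lambda(n)$. It may be a holomorphic cusp form, a Maass cusp form, or the Eisenstein series $E_r$ $(r\in\mathbb R)$ with $\lambda(n)=\sum_{ab=n}(a/b)^{ir}$. Put
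$$L(s,f\otimes g)=L(2s,\chi)\sum_n\frac{\lambda_f(n)\lambda(n)}{n^s},\qquad L(s,g\times g)=\zeta(2s)\sum_n\frac{\lambda(n)^2}{n^s}.$$
In particular $L(s,f\otimes E_0)=L(s,f)^2$. Fix nonzero smooth functions $W_1,W_2\ge0$ supported in $[1,2]$, and define
$$\mathcal I(T,K)=\int W_1\Big(\frac tT\Big)\sum_{k\text{ even}}W_2\Big(\frac{k-1}K\Big)\sum_{f\in\mathcal B_k}\omega_f\,|L(\tfrac12+it,f\otimes g)|^2\,dt .$$

### Previous results

Blomer and Harcos [BH, Theorems 1–3] proved
$$\mathcal I(T,K)=\mathcal M(T,K)+O\big((TK)^{1+\varepsilon}(T^4K^{-5}+K^3T^{-4})\big),\tag{1}$$
where $\mathcal M=(TK)^{1+o(1)}$ is described below. (In the version I consulted, the last term is misprinted as $T^{-3}K^4$ in the theorem statements. Their proof gives (1).) This is nontrivial for $K^{3/4+\varepsilon}\le T\le K^{5/4-\varepsilon}$. They remark, without proof, that a careful treatment of shifted convolution sums would cover $K^\varepsilon\le T\le K$, and most likely also $T$ considerably larger than $K^{5/4}$.

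I know of no later improvement of (1). Related results without the $t$-average are the following.

- Jutila and Motohashi [JM] prove upper bounds of the expected order for spectral fourth moments, for $t$ up to about $K^{3/2}$.
- Hoffstein and Lee [HL] prove a moment formula for the analogous family of Maass forms, for $0\le t\le K^{2/3}$.
- Formulae in the weight aspect at or near the central point are due to Kuznetsov and Balkanova–Frolenkov (see [BF]) and to Wang–Wang [WW].

### New results

Let $\Pi_N(s)=\prod_{p\mid N}(1-p^{-s})$, and write $\zeta(1+u)=u^{-1}+\gamma_0-\gamma_1u+\cdots$. For cuspidal $g$ put
$$\mathcal P_g(C)=\operatorname*{Res}_{u=0}\ \Pi_N(2+2u)L(1+u,g\times g)\frac{C^u}{u}.$$
For $g=E_r$ with $r\ne0$, let $\mathcal P_g(C)$ be the same residue plus
$$(\gamma_0^2+2\gamma_1)\Pi_N(2)|\zeta(1+2ir)|^2+\frac12\sum_\pm\zeta(1\pm2ir)^4\,\Pi_N(2\pm4ir)\,C^{\pm2ir}.$$
For $g=E_0$ take the limit as $r\to0$. By §6, this limit is a quartic polynomial in $\log C$ with leading coefficient $\Pi_N(2)/24$. The main term of [BH], with all constants made explicit, is
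$$\mathcal M(T,K)=\iint W_1\Big(\frac tT\Big)W_2\Big(\frac xK\Big)\,\mathcal P_g\Big(\frac{N(x^2+4t^2)}{16\pi^2}\Big)\,dt\,dx .$$

Put $\beta(m)=\sum_{nab=m}\lambda(n)^2$. The secondary term is the rapidly convergent series
$$\mathcal S(T,K)=\frac{2\pi}{\sqrt N}\sum_{D\mid N}\frac{\mu(D)}D\sum_{m\ge1}\frac{\beta(m)}{\sqrt m}\iint W_1\Big(\frac tT\Big)W_2\Big(\frac xK\Big)\cos\Big(\frac{8\pi t\sqrt{Nm}}{D\sqrt{x^2+4t^2}}\Big)\frac{dt\,dx}{\sqrt{x^2+4t^2}} .$$

**Theorem 1.** *Fix $0<\eta\le1$. For large $K$ and $K^\eta\le T\le K^{2-\eta}$,*
$$\mathcal I(T,K)=\mathcal M(T,K)+\mathcal S(T,K)+O\Big(K^\varepsilon\Big(\frac KT+\frac{T^2}{K^2}\Big)\Big).$$

**Theorem 2.** *In the same range the following hold.*

*(a) With $\delta=3/4$ for cuspidal $g$ and $\delta=1/2$ for $g=E_r$,*
$$\mathcal I(T,K)=\mathcal M(T,K)+O\big(K^\varepsilon\big(K+T(T/K)^{\delta}\big)\big).$$

*(b) If $N=1$ and $T/K$ is below a sufficiently small constant, then*
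$$|\mathcal I(T,K)-\mathcal M(T,K)|\asymp K\log^j(K/T),$$
*where $j=1$ for cuspidal $g$, $j=2$ for $g=E_r$ with $r\neq0$, and $j=4$ for $g=E_0$.*

Part (a) saves a power throughout $K^\eta\le T\le K^{2-\eta}$. It matches (1) at $T=K$ and is stronger at every $T=K^a$ with $a\ne1$. For example, at $T=K^{5/4}$ it saves $K^{13/16-\varepsilon}$, where (1) saves nothing. Part (b) shows that the term $K$ in (a) cannot be reduced.

Our range is exactly the one in which the size $TK^2$ of the family exceeds, by a power, the fourth root of the conductor $(T+K)^8$ of $|L|^2$. We claim nothing outside this range.

### Method

As in [BH], we use Petersson's formula, combine the Kloosterman sum with the oscillation of the Bessel function, and apply Voronoi summation twice. Combining these two oscillations, and using Poisson summation in a factor of the modulus, are ideas from the work of Luo [Lu], Iwaniec–Li [IL] and Young [Y].

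There are three new steps.

1. Two normal forms for integer matrices turn the character sums into a congruence between the dual variables (§3).
2. Integration by parts along the diagonal shows that, for $T\le K^{2-\eta}$, this congruence forces the dual variables to be equal (§5). So no shifted convolution sum remains.
3. The dual diagonal and part of the original diagonal together form a complete Poisson sum, which equals $\mathcal S$ (§7).

## 2. Analytic preparation

Implied constants may depend on $N,g,W_1,W_2,\eta,\varepsilon$, on orders of derivatives, and on arbitrarily large exponents $A,A_i$. *Negligible* means $O(K^{-A})$ for every $A$. We write $e(x)=e^{2\pi ix}$ and use the standard bound $\sum_{n\le x}\lambda(n)^2\ll x^{1+\varepsilon}$. Put
$$P=K+T,\qquad U=\min(K,T),\qquad \mathcal E=K^\varepsilon\frac{P^2}{KU}.$$
Then $\mathcal E$ has the size of the error term in Theorem 1.

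Let $M=K^{\varepsilon_0}$, where $0<\varepsilon_0\le\eta/10$ is arbitrarily small. Bounded powers of $M$ are absorbed into $K^\varepsilon$. Fix a real, even, smooth function $\phi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

We use the variables $\ell=k-1$, $\tau=2t$ and $z=(\ell,\tau)\in\mathbb R^2$, and set
$$w(z)=W_2(\ell/K)\,W_1(\tau/2T),\qquad C=C(z)=\frac{N|z|^2}{16\pi^2}.$$
On the support of $w$ we have $C\asymp P^2$.

### The approximate functional equation

Let $\nu=(k'-1)/2$ if $g$ is holomorphic of weight $k'$, and $\nu=ir$ if $g$ has spectral parameter $r$. For large $k$, the function
$$\Lambda(s)=(N/4\pi^2)^s\,\Gamma(s+\tfrac\ell2+\nu)\,\Gamma(s+\tfrac\ell2-\nu)\,L(s,f\otimes g)$$
is entire and satisfies $\Lambda(s)=\epsilon\,\overline{\Lambda(1-\bar s)}$ with $|\epsilon|=1$; see [Li] and [BH, §2.1]. Put
$$\gamma_z(u)=\Big(\frac N{4\pi^2}\Big)^u\prod_{\pm,\pm}\frac{\Gamma(\frac{\ell+1\pm i\tau+u}2\pm\nu)}{\Gamma(\frac{\ell+1\pm i\tau}2\pm\nu)},$$
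$$V_z(y)=\frac1{2\pi i}\int_{(2)}\gamma_z(u)\,e^{u^2(1-\ell/|z|^2)}y^{-u}\frac{du}u,\qquad V(y)=\frac1{2\pi i}\int_{(2)}e^{u^2}y^{-u}\frac{du}u .$$
Both $V_z$ and $V$ are real, and $V(y)+V(1/y)=1$.

The function $\Lambda(\frac{1+u}2+it)\overline{\Lambda(\frac{1+\bar u}2+it)}$ is entire and even in $u$. The usual contour shift therefore gives
$$|L(\tfrac12+it,f\otimes g)|^2=2\sum_{d_1,d_2,m_1,m_2}\chi(d_1)\bar\chi(d_2)\lambda(m_1)\lambda(m_2)\lambda_f(m_1)\overline{\lambda_f(m_2)}\,\frac{V_z(y)}y\,e^{-i\tau\xi},\tag{2}$$
where
$$y=d_1d_2\sqrt{m_1m_2},\qquad e^\xi=\frac{d_1\sqrt{m_1}}{d_2\sqrt{m_2}}.$$

Put $F(z;y)=w(z)V_z(y)$ and $F_0(z;y)=w(z)V(y/C)$. Fourier transforms are normalized by
$$\widehat F(v,\xi;y)=\int F(z;y)e^{-i(\ell v+\tau\xi)}\,dz.$$
Introduce the variables $q=2\sin(v/2)$ and $p=2\sinh(\xi/2)$, and define the compactly supported function
$$\Psi(q,p;y)=\widehat F(v,\xi;y)\,\phi\Big(\frac{Kv}M\Big)\phi\Big(\frac{T\xi}M\Big)\frac{dv}{dq}\frac{d\xi}{dp}.$$
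We say that $\Phi(q,p)$ has *size* $\varrho$ if, for all $i,j,A\ge0$,
$$\partial_q^i\partial_p^j\Phi\ll\varrho\,K^{i+1}T^{j+1}(1+K|q|+T|p|)^{-A}.$$

**Lemma 3.** *The functions $\widehat F$, $\widehat F_0$, $\Psi$, and their images under powers of $y\partial_y$, have size $(1+y/P^2)^{-A}$. The difference $\Psi(q,p;y)-\widehat F_0(q,p;y)$ has size $U^{-2}(1+y/P^2)^{-A}$.*

*Proof.* We use Stirling's formula in the form
$$\log\Gamma(s+\tfrac12+a)=(s+a)\log s-s+\tfrac12\log2\pi+\frac{a^2-1/12}{2s}+O\Big(\frac{(1+|a|)^3}{|s|^2}\Big),$$
with $s=(\ell\pm i\tau)/2$. For bounded $\Re u$ and $|u|\le P^{1/4}$ it gives
$$\gamma_z(u)\,e^{-u^2\ell/(\ell^2+\tau^2)}=C^u\big(1+O((1+|u|)^3P^{-2})\big).$$
This also holds for complex $\ell,\tau$ within a small multiple of $P$ of the support of $w$. Hence it may be differentiated by Cauchy's formula. The error vanishes at $u=0$, and the range $|u|>P^{1/4}$ is suppressed by the Gaussian factor.

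Integrating on $\Re u=0$ or on $\Re u=A$, we obtain
$$K^iT^j\partial_\ell^i\partial_\tau^j(y\partial_y)^m(F-F_0)\ll P^{-2}(1+y/P^2)^{-A}.\tag{3}$$
The function $F_0$ satisfies the same bound without the factor $P^{-2}$. This gives the sizes of $\widehat F$ and $\widehat F_0$, and shows that $\widehat F-\widehat F_0$ has size $P^{-2}(1+y/P^2)^{-A}$.

In the rescaled variables $q'=Kq$ and $p'=Tp$ we have
$$Kv=q'+O(|q'|^3K^{-2}),\qquad T\xi=p'+O(|p'|^3T^{-2})$$
on the support of the cutoffs. All derivatives of these two errors are $O(U^{-2}(1+|q'|+|p'|)^3)$. By the mean value theorem, the change of variables and its Jacobian alter $\widehat F$ by a function of size $U^{-2}(1+y/P^2)^{-A}$. The cutoffs alter it by a function of size $M^{-A}(1+y/P^2)^{-A}$. ∎

**Lemma 4.** *Let $\Phi=\widehat\psi$ have size $\varrho$. Let $\rho>0$ and $\theta\in\mathbb R$, and put $Z=Z(\rho)=\sqrt\rho/T+T/\sqrt\rho$. Then*
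$$\iint\Phi(q,p)\,e\big(-\rho q^2-(\sqrt\rho\,p-\theta)^2\big)\,dq\,dp=\frac1{2i\rho}\int\psi(z)\exp\Big(\frac{i|z|^2}{8\pi\rho}-\frac{i\tau\theta}{\sqrt\rho}\Big)dz,$$
*and both sides are $\ll\varrho\min(1,KT/\rho)(1+|\theta|/Z)^{-A}$.*

*Proof.* The identity is the Fourier transform of a Gaussian. Trivial estimation bounds the left side by $\varrho$ and the right side by $\varrho KT/\rho$.

On the left, integrate by parts against $e(2\theta\sqrt\rho\,p)$. Each step contributes a factor $(T+\rho/T)/(|\theta|\sqrt\rho)=Z/|\theta|$. On the right, integrate by parts against $e^{-i\tau\theta/\sqrt\rho}$. Each step contributes $(1/T+T/\rho)\sqrt\rho/|\theta|=Z/|\theta|$. ∎

### Voronoi summation

For $(a,c)=1$ and $\Phi\in C_c^\infty(0,\infty)$, [BH, Proposition 2] states that
$$\sum_{m\ge1}\lambda(m)e\Big(\frac{m\bar a}c\Big)\Phi(m)=\frac1c\sum_{n\in\mathbb Z}e\Big(-\frac{na}c\Big)\int_0^\infty\Phi(x)\,\mathcal J_n\Big(\frac x{c^2}\Big)dx .\tag{4}$$
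Here $\mathcal J_{\pm n}(x)=\lambda(n)J^\pm(4\pi\sqrt{nx})$ for $n\ge1$, with the following kernels.

- For holomorphic $g$, $J^+=2\pi i^{k'}J_{k'-1}$ and $J^-=0$.
- Otherwise, $J^+=-\pi(Y_{2ir}+Y_{-2ir})/\cosh\pi r$ and $J^-=4\epsilon_g\cosh(\pi r)K_{2ir}$, where $\epsilon_g=\pm1$ is the parity of $g$.

For cuspidal $g$ we have $\mathcal J_0=0$. For $g=E_r$ we have
$$\mathcal J_0(x)=\sum_\pm\zeta(1\pm2ir)x^{\pm ir},$$
interpreted as a limit when $r=0$.

The function $J^-$ and its derivatives decay exponentially. In every case, Hankel's expansion gives, for $x\ge1$,
$$J^+(4\pi x)=\frac1{\sqrt{2x}}\sum_\pm e\big(\pm(2x+\tfrac18)\big)\Upsilon_\pm(x),\qquad (x\partial_x)^j(\Upsilon_\pm(x)-1)\ll\frac1x .\tag{5}$$

## 3. Arithmetic preparation

For integers $h,Q,b$ put
$$\Xi(h,Q;b)=\sum_{\substack{\kappa\bmod N\\(\kappa-1)b\equiv h,\ \ (\kappa-1)Q\equiv0\ (N)}}\chi(\kappa).$$
As a function of $b$, this has periods $N$ and $Q$. So for $Q\ge1$ the coefficient
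$$\Xi_j(h,Q)=\frac1Q\sum_{b\bmod Q}\Xi(h,Q;b)\,e(-jb/Q)$$
is $O(1)$, and
$$\Xi_j(h,Q)=0\quad\text{unless }Q\mid jN.\tag{6}$$

Since $\chi$ is primitive, its sum over any residue class modulo a proper divisor of $N$ vanishes. This implies that $\Xi(h,0;b)=\chi(b+h)\bar\chi(b)$. By Möbius inversion it also implies that, for $D\mid N$, the sum of $\chi(\kappa)$ over $\gcd(\kappa-1,N)=N/D$ equals $\mu(D)$.

For such $\kappa$, the two congruences are soluble exactly when $D\mid Q$ and $(N/D)\mid h$. They then hold for a proportion $1/D$ of all $b$. Hence, for every $Q\in\mathbb Z$, the mean value of $\Xi(h,Q;b)$ over $b$ is
$$\Xi_0(h,Q)=\sum_{D\mid N}\frac{\mu(D)}D\,\mathbf 1_{D\mid Q}\,\mathbf 1_{(N/D)\mid h}.\tag{7}$$

**Lemma 5.** *There is a bijection between*

- *quadruples $(d_1,d_2,c,a)$ with $d_1,d_2,c\ge1$ and $a\in(\mathbb Z/c\mathbb Z)^\times$, and*
- *triples $(h,Q,b)$ with $h,Q\ge1$ and $b\in\mathbb Z/Q\mathbb Z$,*

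*with the following properties. Write $(b+h)/Q=a_1/c_1$ and $b/Q=a_2/c_2$ in lowest terms. Then*
$$Q=d_1c_1=d_2c_2,\qquad cd_1d_2=hQ,\qquad \chi(d_1)\bar\chi(d_2)\chi(a)\mathbf 1_{N\mid c}=\Xi(h,Q;b),$$
$$\frac{\bar a}c+\frac{d_1}{d_2c}\equiv\frac{\bar a_1}{c_1},\qquad \frac ac+\frac{d_2}{d_1c}\equiv-\frac{\bar a_2}{c_2}\pmod 1 .$$

*Proof.* Both sets parametrize the $\mathrm{SL}_2(\mathbb Z)$-orbits of pairs $\mathbf w_1,\mathbf w_2\in\mathbb Z^2$ with $\det(\mathbf w_1,\mathbf w_2)>0$.

For the first parametrization, write $\mathbf w_i=d_i\mathbf v_i$ with $\mathbf v_i$ primitive, and move $\mathbf v_1$ to $(1,0)$. Then $\mathbf v_2=(-\bar a,c)$. In invariant terms, $c=\det(\mathbf v_1,\mathbf v_2)$ and $\mathbf v_1+a\mathbf v_2\equiv0\pmod c$.

For the second, move $\mathbf w_1-\mathbf w_2$ to $(h,0)$. Then $\mathbf w_1=(b+h,Q)$, $\mathbf w_2=(b,Q)$ and $\mathbf v_i=(a_i,c_i)$. The first two identities follow.

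The vector $(x,x')=(\bar a\mathbf v_1+\mathbf v_2)/c$ is integral and satisfies $a_1x'-c_1x=1$. So $x'\equiv\bar a_1\pmod{c_1}$. On the other hand,
$$\frac{x'}{c_1}=\frac{\bar a}c+\frac{c_2}{c_1c}=\frac{\bar a}c+\frac{d_1}{d_2c}.$$
This is the first congruence. The vector $(x,x')=(\mathbf v_1+a\mathbf v_2)/c$ satisfies $xc_2-x'a_2=1$, and gives the second in the same way.

Finally, $\Xi(h,Q;b)$ is the sum of $\chi(\kappa)$ over those $\kappa$ with $\mathbf w_1\equiv\kappa\mathbf w_2\pmod N$. If $(d_2,N)>1$, this vanishes by primitivity. If $(d_2,N)=1<(d_1,N)$, no unit $\kappa$ occurs. If $(d_1d_2,N)=1$, a unit $\kappa$ occurs exactly when $N\mid c$, and it equals $-ad_1\bar d_2$. Since $\chi$ is even, the character identity follows. ∎

## 4. Petersson and Voronoi summation

Petersson's formula [IK, Proposition 14.5] reads
$$\sum_{f\in\mathcal B_k}\omega_f\lambda_f(m_1)\overline{\lambda_f(m_2)}=\mathbf 1_{m_1=m_2}+2\pi i^{-k}\sum_{N\mid c}\frac{S_\chi(m_1,m_2;c)}c\,J_\ell(4\pi\rho),$$
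where
$$\rho=\frac{\sqrt{m_1m_2}}c,\qquad S_\chi(m_1,m_2;c)=\sum_{a\in(\mathbb Z/c\mathbb Z)^\times}\chi(a)\,e\Big(\frac{m_1\bar a+m_2a}c\Big).$$
Together with (2) and $2\,dt=d\tau$, it splits $\mathcal I$ into a diagonal part $\mathcal D$ and an off-diagonal part $\mathcal O$. We sum over the weights by Poisson's formula:
$$\sum_{\ell\text{ odd}}\int F(z;y)e^{-i(\ell v+\tau\xi)}\,d\tau=\frac12\sum_{j\in\mathbb Z}(-1)^j\widehat F(v+\pi j,\xi;y).\tag{8}$$

### The diagonal

By (8), up to a negligible error,
$$\mathcal D=\frac12\sum_{d_1,d_2,n}\frac{\chi(d_1)\bar\chi(d_2)\lambda(n)^2}{d_1d_2n}\,\widehat F\Big(0,\log\frac{d_1}{d_2};d_1d_2n\Big).$$
By (3), the terms with $d_1=d_2$ contribute $\mathcal D_0+O(K^\varepsilon)$, where
$$\mathcal D_0=\frac12\int w(z)\,\frac1{2\pi i}\int_{(2)}\Pi_N(2+2u)L(1+u,g\times g)\,C^ue^{u^2}\frac{du}u\,dz .\tag{9}$$

In the other terms write $d_1=d_2\pm h$ with $h\ge1$. Insert $\phi(T\xi/M)$, where $\xi=\log(d_1/d_2)$, at negligible cost. Then $d_2\gg hT/M$.

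Since $d_2\,\partial\xi/\partial d_2=e^{-\xi}-1\ll|\xi|$, Lemma 3 shows that each derivative of the smooth weight in $d_2$ saves a factor $d_2$. So when we apply Poisson summation in $d_2$ modulo $N$, the nonzero frequencies are negligible.

The mean value of $\chi(d_2\pm h)\bar\chi(d_2)$ is $\Xi_0(h,0)$. Also $d_1d_2=h^2/p^2$ and $|\partial\xi/\partial d_2|=h/(d_1d_2)$. The zero frequency therefore equals
$$\frac12\sum_{n,h\ge1}\frac{\lambda(n)^2\,\Xi_0(h,0)}{nh}\int_{\mathbb R}\Psi\Big(0,p;\frac{nh^2}{p^2}\Big)dp .$$
By Lemma 3, replacing $\Psi$ by $\widehat F_0$ costs $O(K^{1+\varepsilon}U^{-2})$.

For $Q\in\mathbb Z$ define the iterated integral
$$\mathcal T(n,h,Q)=\int_0^\infty\!\!\int F_0\Big(z;\frac{nh^2}{p^2}\Big)\cos\Big(\frac{2\pi QCp^2}{Nnh}\Big)\cos(\tau p)\,dz\,dp .$$
We have proved
$$\mathcal D=\mathcal D_0+\sum_{n,h\ge1}\frac{\lambda(n)^2}{nh}\,\Xi_0(h,0)\,\mathcal T(n,h,0)+O(\mathcal E).\tag{10}$$

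### The off-diagonal

For odd $\ell=k-1$, Bessel's integral gives
$$2\pi i^{-k}J_\ell(x)=-2\int_{-\pi/2}^{\pi/2}\sin(x\cos v)\,e^{-i\ell v}\,dv .$$
With (8) this yields the familiar identity (compare [Iw, Lemma 5.8])
$$\sum_{\ell\text{ odd}}2\pi i^{-k}J_\ell(4\pi\rho)\int F(z;y)e^{-i\tau\xi}d\tau=-\int_{\mathbb R}\widehat F(v,\xi;y)\sin(4\pi\rho\cos v)\,dv .\tag{11}$$

The terms with $\rho\le K^2/M$ contribute negligibly to $\mathcal O$. For $\rho\le1$ this follows from $|J_\ell(4\pi\rho)|\le(2\pi\rho)^\ell/\ell!$ and $|S_\chi|\le c$. For $1\le\rho\le K^2/M$, insert $\phi(Kv/\sqrt M)$ on the right of (11) and open $\widehat F$. The $j$-th derivative of $\phi(Kv/\sqrt M)\sin(4\pi\rho\cos v)$ is $O((K/\sqrt M)^j)$, while $\ell\ge K$. So each integration by parts against $e^{-i\ell v}$ saves $\sqrt M$.

By this and Lemma 3, we may insert the cutoffs $\phi(Kv/M)\phi(T\xi/M)\phi_{cd_1d_2}(\rho)$, where
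$$\phi_\Delta(\rho)=\phi\Big(\frac{K^2}{M\rho}\Big)\phi\Big(\frac{\Delta\rho}{MP^2}\Big).$$

Put $X=\sqrt\rho\,e^{\xi/2}$ and $Y=\sqrt\rho\,e^{-\xi/2}$. Then
$$X^2=\frac{d_1m_1}{d_2c},\quad Y^2=\frac{d_2m_2}{d_1c},\quad X-Y=\sqrt\rho\,p,\quad 2\rho\cos v=X^2+Y^2-\rho(p^2+q^2).$$
Split the sine in (11) into two exponentials. Their total contributions are complex conjugates. To see this, interchange the indices $1,2$, replace $v$ by $-v$, and use $\overline{S_\chi(m_1,m_2;c)}=S_\chi(m_2,m_1;c)$. Thus $\mathcal O=\Re(i\mathcal O^+)$ up to a negligible error, where
$$\begin{aligned}\mathcal O^+=\sum_{\substack{d_1,d_2,m_1,m_2\\N\mid c}}&\frac{\chi(d_1)\bar\chi(d_2)\lambda(m_1)\lambda(m_2)}{yc}\,S_\chi(m_1,m_2;c)\,e(X^2+Y^2)\\&\times\phi_{cd_1d_2}(\rho)\,\frac{dp}{d\xi}\int\Psi(q,p;y)\,e(-\rho(p^2+q^2))\,dq .\end{aligned}$$

Open the Kloosterman sum and apply Lemma 5. The additive characters become $e(m_1\bar a_1/c_1-m_2\bar a_2/c_2)$. Now apply (4) in both $m_1$ and $m_2$. Regarding these as continuous variables, we have
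$$\frac{m_1}{c_1^2}=\frac{hX^2}Q,\qquad\frac{m_2}{c_2^2}=\frac{hY^2}Q,\qquad y=hQ\rho,\qquad\frac{dm_1\,dm_2}{yc\,c_1c_2}=\frac{2\,d\rho\,d\xi}{Q^2}.$$
The dual characters are $e((-n_1(b+h)+n_2b)/Q)$. Summing over $b$ gives
$$\mathcal O^+=2\sum_{h,Q\ge1}\ \sum_{n_1,n_2\in\mathbb Z}\frac{\Xi_{n_1-n_2}(h,Q)}Q\,e\Big(-\frac{n_1h}Q\Big)\,I_{h,Q}(n_1,n_2),\tag{12}$$
where
$$I_{h,Q}(n_1,n_2)=\iiint\phi_{hQ}(\rho)\Psi(q,p;hQ\rho)\,e(-\rho(p^2+q^2))\,\mathcal J_{n_1}\Big(\frac{hX^2}Q\Big)\mathcal J_{n_2}\Big(\frac{hY^2}Q\Big)dq\,dp\,d\rho .$$

On the support of this integral,
$$|q|\ll\frac MK,\qquad|p|\ll\frac MT,\qquad\frac{K^2}M\ll\rho\ll\frac{MP^2}{hQ}.\tag{13}$$
In particular $h,Q\le K^{O(1)}$. Moreover
$$\sqrt{\frac{h\rho}Q}\gg\frac{\rho}{P\sqrt M}\gg\frac{K^2}{PM^{3/2}}\gg M^8 .\tag{14}$$
So every Bessel function in (12) has a large argument.

## 5. The dual sum reduces to its diagonal

For $n\ge0$ put $\theta_n=\sqrt{nh/Q}$. If $n_1,n_2\ge0$, formula (5) splits $I_{h,Q}(n_1,n_2)$ into at most four pieces, with oscillating factors
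$$e(2\epsilon_1\theta_{n_1}X+2\epsilon_2\theta_{n_2}Y),\qquad\epsilon_1,\epsilon_2=\pm1 .$$
A factor $\mathcal J_0$ is left unsplit.

**Proposition 6.** *Up to a negligible error, the only contributions to (12) are the term $n_1=n_2=0$ and the pieces with $n_1=n_2\ge1$ and $\epsilon_1=-\epsilon_2$.*

*Proof.* Localize smoothly to $\rho\asymp\rho_0$, and put $Z=Z(\rho_0)$. Let
$$B(\rho,p)=\phi_{hQ}(\rho)\int\Psi(q,p;hQ\rho)\,e(-\rho q^2)\,dq .$$
We have $\rho\partial_\rho e(-\rho q^2)=\frac12q\partial_qe(-\rho q^2)$. Integration by parts in $q$ and Lemma 3 therefore give
$$(\rho\partial_\rho)^i\partial_p^jB\ll M^{i+1}T^{j+1}.$$

Pass to the variables $X,Y\asymp\sqrt{\rho_0}$. The amplitude of each piece is $B\cdot e(-(X-Y)^2)$, multiplied by factors for which each derivative costs $O(\rho_0^{-1/2})$. We have
$$X\partial_X=\rho\partial_\rho+\partial_\xi,\qquad Y\partial_Y=\rho\partial_\rho-\partial_\xi,\qquad |X-Y|\ll M\sqrt{\rho_0}/T .$$
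So each application of $\partial_X$ or $\partial_Y$ to the amplitude costs $O(MZ)$.

The derivative along the diagonal is much smaller. The operator
$$\partial_X+\partial_Y=\frac{X+Y}\rho\Big(\rho\partial_\rho-\frac12p\partial_p\Big)$$
annihilates $e(-(X-Y)^2)$. Each application of it costs only $O(M/\sqrt{\rho_0})$.

Integrating by parts in these three directions bounds the piece by
$$K^{O(1)}(1+n_1)(1+n_2)\Big(1+\frac{\theta_{n_1}+\theta_{n_2}}{MZ}\Big)^{-A}\Big(1+\frac{\sqrt{\rho_0}\,|\epsilon_1\theta_{n_1}+\epsilon_2\theta_{n_2}|}M\Big)^{-A},$$
where the exponent $O(1)$ is independent of $A$. Hence only the pieces with
$$\theta_{n_1}+\theta_{n_2}\le M^2Z,\qquad|\epsilon_1\theta_{n_1}+\epsilon_2\theta_{n_2}|\le M^2/\sqrt{\rho_0}\tag{15}$$
matter. For these, (13) gives
$$\frac{|n_1-n_2|\,h}Q=|\theta_{n_1}^2-\theta_{n_2}^2|\le\frac{M^4Z}{\sqrt{\rho_0}}\ll M^5\Big(\frac1T+\frac T{K^2}\Big)\ll K^{-\eta/2}.$$
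By (6), a nonzero term with $n_1\ne n_2$ has $|n_1-n_2|/Q\ge1/N$. Therefore $n_1=n_2$. If $n_1=n_2\ge1$, then (14) and (15) exclude $\epsilon_1=\epsilon_2$.

Finally, suppose that $n_1<0$. By (14), the factor $\mathcal J_{n_1}$ and its derivatives are $O((K|n_1|)^{-A})$. The sum over $n_2$ is controlled by the same bound when $n_2<0$, and by integration by parts in $Y$ when $n_2>0$. So these terms are negligible. The case $n_2<0$ is symmetric. ∎

### Evaluating the surviving terms

Let $n_1=n_2=n\ge1$. By (5), the surviving part of $e(-nh/Q)I_{h,Q}(n,n)$ is
$$\sum_\pm\int\frac{\lambda(n)^2\phi_{hQ}(\rho)}{2\theta_n\sqrt\rho}\iint\Psi\,\Upsilon_\pm(\theta_nX)\Upsilon_\mp(\theta_nY)\,e\big(-\rho q^2-(\sqrt\rho\,p\mp\theta_n)^2\big)\,dq\,dp\,d\rho .$$
We replace $\Psi\Upsilon_\pm\Upsilon_\mp$ by $\widehat F_0(q,p;hQ\rho)$. By Lemma 3 and (5), the difference has size $U^{-2}+(\theta_n\sqrt\rho)^{-1}$. We also have
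$$\sum_{n\ge1}\frac{\lambda(n)^2}{\theta_n^{\,j}}\Big(1+\frac{\theta_n}Z\Big)^{-A}\ll K^\varepsilon\,\frac Qh\,Z^{2-j}\qquad(j=1,2).$$
By Lemma 4, the resulting error in (12) from a dyadic range $\rho\asymp\rho_0$ is
$$\ll K^\varepsilon\sum_{hQ\ll MP^2/\rho_0}\frac1h\,\min\Big(1,\frac{KT}{\rho_0}\Big)\Big(\frac{Z\sqrt{\rho_0}}{U^2}+1\Big).$$
By (13), $Z\sqrt{\rho_0}+U^2\ll M\rho_0$ and $\min(1,KT/\rho_0)\ll MU/K$. So this error is $O(\mathcal E)$.

Now let $n_1=n_2=0$. The product $\mathcal J_0(hX^2/Q)\mathcal J_0(hY^2/Q)$ is an even function of $p$, and all its $p$-derivatives are $O(K^\varepsilon)$ for $|p|\le1$. Its product with $\Psi$ therefore differs from $\mathcal J_0(h\rho/Q)^2\widehat F_0$ by a function of size $K^\varepsilon U^{-2}$. By Lemma 4, the error from a dyadic range is
$$\ll K^\varepsilon\sum_{hQ\ll MP^2/\rho_0}\frac1Q\,\frac{\rho_0}{U^2}\min\Big(1,\frac{KT}{\rho_0}\Big)\ll\mathcal E .$$

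After these replacements, apply the identity in Lemma 4, noting that $|z|^2/8\pi=2\pi C/N$. For $\theta\ge0$ and any $A_1,A_2,A_3$, the resulting inner integrals satisfy
$$\int F_0(z;hQ\rho)\,e\Big(\frac C{N\rho}\Big)\cos\Big(\frac{\tau\theta}{\sqrt\rho}\Big)dz\ll KT\Big(1+\frac{hQ\rho}{P^2}\Big)^{-A_1}\Big(1+\frac\theta Z\Big)^{-A_2}\Big(1+\frac{K^2}\rho\Big)^{-A_3}.\tag{16}$$
The factor involving $\theta$ comes from Lemma 4, and the last factor from integration by parts in $\ell$.

By (16), the cutoff $\phi_{hQ}(\rho)$ can be removed at negligible cost. Moreover, once the $z$-integral has been performed, all sums and $\rho$-integrals converge absolutely. Taking $\Re(i\,\cdot)$, we find
$$\mathcal O=\mathcal O_0+\mathcal O_1+O(\mathcal E),\tag{17}$$
where
$$\mathcal O_0=\sum_{h,Q\ge1}\frac{\Xi_0(h,Q)}Q\int_0^\infty\mathcal J_0\Big(\frac{h\rho}Q\Big)^2\int F_0(z;hQ\rho)\cos\Big(\frac{2\pi C}{N\rho}\Big)dz\,\frac{d\rho}\rho ,$$
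$$\mathcal O_1=\sum_{n,h,Q\ge1}\frac{\lambda(n)^2\,\Xi_0(h,Q)}{Q\,\theta_n}\int_0^\infty\!\!\int F_0(z;hQ\rho)\cos\Big(\frac{2\pi C}{N\rho}\Big)\cos\Big(\frac{\tau\theta_n}{\sqrt\rho}\Big)dz\,\frac{d\rho}{\rho^{3/2}} .$$
The substitution $p=\theta_n/\sqrt\rho$ gives
$$\mathcal O_1=2\sum_{n,h,Q\ge1}\frac{\lambda(n)^2}{nh}\,\Xi_0(h,Q)\,\mathcal T(n,h,Q).\tag{18}$$

## 6. The main term

We show that
$$\mathcal D_0+\mathcal O_0=\frac12\int w(z)\mathcal P_g(C)\,dz+O(1)=\mathcal M+O(1).\tag{19}$$
Move the contour in (9) to $\Re u=-1$. The new integral is $O(KT/P^2)=O(1)$.

If $g$ is cuspidal, then $\mathcal O_0=0$. The only pole crossed is a double pole at $u=0$, and the factor $e^{u^2}$ does not affect its residue. This proves (19).

Let $g=E_r$ with $r\ne0$. Then
$$\mathcal J_0(x)^2=2|\zeta(1+2ir)|^2+\sum_{\alpha=\pm2ir}\zeta(1+\alpha)^2x^\alpha .\tag{20}$$
Consider $\mathcal O_0$ with $\mathcal J_0(x)^2$ replaced by $x^\alpha$, where $\alpha\in i\mathbb R$. Insert the integral defining $V$. By (7),
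$$\sum_{h,Q\ge1}\frac{\Xi_0(h,Q)}{h^{u-\alpha}Q^{1+u+\alpha}}=N^{\alpha-u}\,\Pi_N(2+2\alpha)\,\zeta(u-\alpha)\,\zeta(1+u+\alpha).$$

For smooth $\psi$ supported in the support of $w$, we also have
$$\int_0^\infty\rho^{-s}\int\psi(z)\cos\Big(\frac{2\pi C}{N\rho}\Big)dz\,\frac{d\rho}\rho=\Gamma(s)\cos\frac{\pi s}2\int\psi(z)\Big(\frac{2\pi C}N\Big)^{-s}dz .$$
For $0<\Re s<1$ this is the Mellin transform of the cosine. It extends to $\Re s>0$ by analytic continuation, since the inner integral decays rapidly as $\rho\to0$.

Take $s=u-\alpha$ and $\psi=wC^u$, and use $\zeta(1-s)=2(2\pi)^{-s}\Gamma(s)\cos(\pi s/2)\zeta(s)$. The contribution of $x^\alpha$ becomes
$$\frac12\,\Pi_N(2+2\alpha)\,G(\alpha)\int w(z)C^\alpha dz,\qquad G(\alpha)=\frac1{2\pi i}\int_{(2)}\zeta(1+\alpha-u)\zeta(1+\alpha+u)\,e^{u^2}\frac{du}u .$$
The last integrand is odd in $u$, so $G(\alpha)$ is half the sum of its residues. Thus
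$$G(\alpha)=\frac12\zeta(1+\alpha)^2-\frac{\zeta(1+2\alpha)e^{\alpha^2}}\alpha\quad(\alpha\ne0),\qquad G(0)=\frac{\gamma_0^2+2\gamma_1-1}2 .$$

Now use the coefficients in (20). The second term of $G(\pm2ir)$ cancels the residue of (9) at $u=\pm2ir$. The term $-1$ in $G(0)$ cancels the effect of $e^{u^2}$ at the triple pole $u=0$ of (9). What remains is exactly $\mathcal P_g$, which proves (19).

Finally let $r\to0$. The sum of the residues of (9) is continuous in $r$. So is $\mathcal O_0$, by (16) and dominated convergence, because $\mathcal J_0(x)\ll1+|\log x|$ uniformly for $|r|\le1$. Since $G$ is holomorphic at $0$, the $z$-integrand just computed for $\mathcal O_0$ tends to $w$ times a polynomial in $\log C$ of degree at most $2$. At $r=0$ the residue in (9) is a quartic in $\log C$ with leading coefficient $\Pi_N(2)/24$. This proves (19) for $E_0$, together with the description of $\mathcal P_{E_0}$ in §1.

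## 7. The secondary term: proof of Theorem 1

Both $\Xi_0(h,Q)$ and $\mathcal T(n,h,Q)$ are even in $Q$. The sum in (10) supplies exactly the term $Q=0$ that is missing from (18). So (10) and (17)–(19) give
$$\mathcal I=\mathcal M+\mathcal S'+O(\mathcal E),\qquad\mathcal S'=\sum_{n,h\ge1}\frac{\lambda(n)^2}{nh}\sum_{Q\in\mathbb Z}\Xi_0(h,Q)\,\mathcal T(n,h,Q).$$
This series converges absolutely, by (16) for $Q\ne0$ and by Lemma 3 for $Q=0$. It remains to prove that $\mathcal S'=\mathcal S$.

Put $\vartheta=\tau/|z|$ and
$$\Theta(x)=\int w(z)\,C^{-1/2}\cos\big(4\pi\vartheta\sqrt{Nx}\big)\,dz .$$
Since $\partial_\ell\vartheta\ne0$ on the support of $w$, the function $\Theta$ and its derivatives decay rapidly as $x\to\infty$.

Insert (7) into $\mathcal S'$, and write $Q=DQ'$ and $h=Na/D$. In $\mathcal T$ substitute $p=(N/D)\sqrt{nax/C}$. This gives
$$\frac{\mathcal T(n,h,Q)}{nh}=\frac1{2\sqrt{na}}\int_0^\infty V\Big(\frac ax\Big)\Theta\Big(\frac{nax}{D^2}\Big)\cos(2\pi Q'x)\frac{dx}{\sqrt x}.$$
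To justify interchanging the integrations, first insert $\phi(\epsilon x)$ and then let $\epsilon\to0$. On both sides, the inner $z$-integral decays rapidly in the outer variable, uniformly in $\epsilon$. So dominated convergence applies.

The function $x^{-1/2}V(a/x)\Theta(nax/D^2)$, extended by zero to $x\le0$, is a Schwartz function. Poisson summation in $Q'$ therefore gives
$$\mathcal S'=\frac12\sum_{D\mid N}\frac{\mu(D)}D\sum_{n,a,b\ge1}\frac{\lambda(n)^2}{\sqrt{nab}}\,V\Big(\frac ab\Big)\Theta\Big(\frac{nab}{D^2}\Big).$$
Symmetrize in $a$ and $b$, using $V(a/b)+V(b/a)=1$. We obtain
$$\mathcal S'=\frac14\sum_{D\mid N}\frac{\mu(D)}D\sum_{m\ge1}\frac{\beta(m)}{\sqrt m}\,\Theta\Big(\frac m{D^2}\Big).\tag{21}$$
Since $C^{-1/2}=4\pi/(\sqrt N|z|)$ and $dz=2\,d\ell\,dt$, this equals $\mathcal S$. Theorem 1 is proved. ∎

## 8. Proof of Theorem 2

Put $R=P^2/K^2$ and
$$H(s)=\int w(z)\,C^{-1/2}\vartheta^{1-2s}\,dz.$$
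On the support of $w$ we have $\vartheta\asymp T/P$. Also $-\ell\partial_\ell\log\vartheta=\ell^2/|z|^2\asymp1/R$, and $(\ell\partial_\ell)^j\log\vartheta\ll1/R$ for all $j\ge1$. Integration by parts in $\ell$ gives, for bounded $\sigma=\Re s$,
$$H(s)\ll\frac{KT}P\Big(\frac PT\Big)^{2\sigma-1}\Big(1+\frac{|s|}R\Big)^{-A}.\tag{22}$$

As in §6, the Mellin transform of the cosine shows that for $\Re s>1/2$,
$$\int_0^\infty\Theta(x)\,x^{s-3/2}\,dx=2\,\Gamma(2s-1)\sin(\pi s)\,(4\pi\sqrt N)^{1-2s}H(s).$$
Mellin inversion in (21) then gives
$$\mathcal S=\frac1{4\pi i}\int_{(2)}\frac{\zeta(s)^2L(s,g\times g)}{\zeta(2s)}\,\Pi_N(2-2s)\,\Gamma(2s-1)\sin(\pi s)\,(4\pi\sqrt N)^{1-2s}H(s)\,ds .\tag{23}$$

Move the contour to $\Re s=1/2$. The pole of $\Gamma(2s-1)$ at $s=1/2$ is cancelled by the zero of $1/\zeta(2s)$. The only possible poles crossed are $s=1$ and, for $g=E_r$, the points $s=1\pm2ir$. On $\Re s=1$ we have $H^{(j)}(s)\ll K\log^j(2P/T)$. So the residues are $O(K^{1+\varepsilon})$.

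On the new line,
$$\frac{\Gamma(2s-1)\sin(\pi s)}{\zeta(2s)}\ll(1+|s|)^{-1/2+\varepsilon}.$$
We also have, for $x\ge1$,
$$\int_{-x}^x\big|\zeta(\tfrac12+it)^2L(\tfrac12+it,g\times g)\big|\,dt\ll x^{1+\delta/2+\varepsilon}.\tag{24}$$
Indeed, the classical fourth moment of $\zeta$ and Heath-Brown's bound $x^{2+\varepsilon}$ for its twelfth moment [HB] give
$$\int_{-x}^x|\zeta(\tfrac12+it)|^6\,dt\ll x^{5/4+\varepsilon}.$$
For $g=E_r$ we have $L(s,g\times g)=\zeta(s)^2\zeta(s+2ir)\zeta(s-2ir)$, and Hölder's inequality gives (24) with $\delta=1/2$.

For cuspidal $g$ we have $L(s,g\times g)=\zeta(s)L(s,\mathrm{Ad}\,g)$. The last factor is an entire automorphic $L$-function of degree three [GJ]. Its mean square over $[-x,x]$ is $O(x^{3/2+\varepsilon})$, by the approximate functional equation and the mean value theorem for Dirichlet polynomials. Cauchy's inequality gives the exponent $5/8+3/4=11/8$, which is (24) with $\delta=3/4$.

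By (22) and (24), the integral on $\Re s=1/2$ is
$$\ll\frac{KT}P\,R^{(1+\delta+\varepsilon)/2}=T\,(P/K)^{\delta+\varepsilon}.\tag{25}$$
Hence $\mathcal S\ll K^\varepsilon(K+T(T/K)^\delta)$. The error $\mathcal E$ satisfies the same bound, because $T\le K^2$. This proves (a).

For (b), let $N=1$ and $T\le K/2$. Then $\Pi_N=1$, the bound (25) is $O(T)$, and any simple poles at $1\pm2ir$ contribute $O(K)$.

The integrand in (23) has a pole of exact order $j+1$ at $s=1$. Here we use the simple zero of $\sin\pi s$, and the non-vanishing of $L(1,\mathrm{Ad}\,g)$ and of $\zeta(1+2ir)$. Consequently
$$\mathcal S=c_g\int\frac{w(z)}\tau\log^j\frac{|z|}\tau\,dz+O\big(K\log^{j-1}(K/T)\big)$$
with a constant $c_g\ne0$. Since $w\ge0$, the integral is $\asymp K\log^j(K/T)$. Finally $\mathcal E=o(K)$, so Theorem 1 gives (b) once $T/K$ is small enough. ∎
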